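\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\MM}{\mathfrak M}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{MainTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title[Vanishing discount with loss of mass at infinity]{The vanishing discount problem in the Euclidean space with loss of mass at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

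\thanks{{\bf Key words.} Vanishing discount, Hamilton--Jacobi equations, local perturbations of periodic Hamiltonians.\\
{\bf AMS subject classifications.} 35B40, 35F21, 49L25}

\begin{document}

\begin{abstract}
Ishii and Siconolfi proved that the maximal solutions of a convex discounted Hamilton--Jacobi equation in $\R^N$ converge, as the discount vanishes, if all small momenta are uniformly subcritical near infinity. We show that it is enough for the constants to be critical subsolutions outside a compact set; the limit is then a critical solution, except that it may be $+\infty$ when the Aubry set is empty. We also prove convergence for every Hamiltonian which is periodic outside a compact set, in any dimension and with no sign condition on the perturbation. This settles a problem left open by Capuzzo Dolcetta and Davini. Examples show that neither hypothesis can be replaced by its asymptotic version.
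\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the limit, as $\la\to0^+$, of the maximal viscosity solution $u_\la$ of
\[\la\,u+H(x,Du)=c\qquad\hbox{in $\R^N$.}\]
The Hamiltonian is continuous, and it is convex and coercive in the momentum, locally uniformly in $x$. The critical value $c$ is the infimum of the levels $a$ at which $H(x,Du)=a$ has a bounded subsolution. We write $c_f$ for the same infimum with boundedness dropped.

On a compact manifold the whole family $u_\la$ converges, by the theorem of Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. Ishii and Siconolfi \cite{IS} obtained the same conclusion in $\R^N$ under the assumption
\begin{equation}\tag{A3'}\label{A3}
\limsup_{|x|\to\infty}\ \max_{|p|\le\eps}H(x,p)<c_f\qquad\hbox{for some $\eps>0$,}
\end{equation}
which forces $c=c_f$ and keeps the minimizing measures from escaping to infinity. Tu and Zhang \cite{TZ} extended their result to nonlinear discounts, keeping this type of assumption.

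Less is known when mass does escape. Bardi and Kouhkouh \cite{BK} treated $\frac12|p|^2-f(x)$, with $f$ attaining its infimum. Capuzzo Dolcetta and Davini \cite{CD} considered $H=H_0-V$, with $H_0$ periodic and $V$ compactly supported. They dealt with $N=1$, and their argument works in any dimension when $c$ exceeds the critical value of $H_0$. Recently Davini \cite{D} proved convergence in any dimension for $V\le0$. He also proved it for $V\ge0$, provided that the solution selected by $H_0$ has zero average for every periodic Mather measure. The general case, even for $V\ge 0$, was left open there.

Our main result is the following.

\begin{MainTheorem}
Assume that, outside some ball, one of the following holds:
\begin{enumerate}
\item[(B1)] $H(x,0)\le c$ or, more generally, $H=c$ has a subsolution tending to $0$ at infinity;
\item[(B2)] $H=c-\eta$ has a bounded subsolution for some $\eta>0$;
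\item[(B3)] $H$ coincides with a $\Z^N$--periodic Hamiltonian.
\end{enumerate}
Then the whole family $u_\la$ converges locally uniformly as $\la\to0^+$. The limit is a solution of $H(x,Du)=c$ bounded from below, with one exception: under {\rm(B1)}, if the Aubry set is empty, it may be identically $+\infty$.
\end{MainTheorem}

Condition \eqref{A3} implies both (B1) and (B2). In (B1) the ball of momenta and the strict inequality have disappeared, so the Aubry set may be unbounded or empty. Condition (B3) covers every compactly supported perturbation of a periodic Hamiltonian, of any sign and not necessarily given by a potential. The limit is identified in Theorems \ref{thm:first}, \ref{thm:formula} and \ref{thm:periodic}.

Some hypothesis at infinity is indispensable, and ours cannot be relaxed to asymptotic ones. Convergence may fail when $H(x,0)\to c$ at infinity, even if the Aubry set is a single point. It may also fail when $H-H_0\to0$ at infinity with $H_0$ independent of $x$. Both examples are in Section \ref{sec:examples}, where we also disprove the conjecture in \cite[Section 3]{IS} that $u_\la$ is the only discounted solution bounded from below.

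The cases (B1) and (B2) rest on a monotonicity property: a critical subsolution lying below $\max\{u_\de,0\}$ lies below $u_\la$ for every $\la\le\de$. Its proof uses convex combinations of subsolutions, a classical device for eikonal equations (see \cite{I}), and no measures.

The case (B3) is harder, because an optimal curve may leave the perturbation for a time of order $1/\la$ and then come back. We first show that the perturbation can obstruct the periodic dynamics only inside finitely many half--tubes. We then show that a long excursion inside such a tube can be stretched to any larger time scale by inserting detours whose displacements cancel exactly. The part of the curve which stays at finite distance is handled by discounted occupation measures, as in \cite{DFIZ,CD,D}.

\section{Setting}

We write $B_R$ for the open ball of radius $R$ centered at $0$, $a^+=\max\{a,0\}$, $\|\cdot\|$ for the sup norm, and $H[u]=H(x,Du)$. Throughout, the Hamiltonian satisfies:
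\begin{enumerate}
\item[(A1)] $H\in C(\R^N\times\R^N)$;
\item[(A2)] $H(x,\cdot)$ is convex, and $H(x,p)\to+\infty$ as $|p|\to\infty$, locally uniformly in $x$.
\end{enumerate}
Under these conditions, continuous viscosity subsolutions are the same as locally Lipschitz functions satisfying the inequality almost everywhere. Two such functions have the same gradient a.e.\ on the set where they agree. Hence maxima and minima of two subsolutions are subsolutions, as are convex combinations.

We assume that $H[u]=a$ has a bounded subsolution for some $a$. Then $c$ is finite, and we normalize $c=0$. The equations become
\begin{gather}
\la\,u+H[u]=0\qquad\hbox{in $\R^N$},\tag{DP}\label{DP}\\
H[u]=0\qquad\hbox{in $\R^N$}.\tag{EP}\label{EP}
\end{gather}
By Ascoli's theorem and stability, \eqref{EP} has a subsolution, possibly unbounded. The Aubry set $\A$ is the set of points near which no subsolution of \eqref{EP} is strict, see \cite[Appendix A]{IS}.

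In (B3) the periodic Hamiltonian is denoted by $H_0$ and satisfies (A1), (A2). Its critical value $c_0$ is the least level with a periodic subsolution, and $H_0[u]=c_0$ has a periodic solution \cite{LPV}.

\begin{Lemma}\label{lem:basic}
If {\rm(B3)} holds, then $c_0\le0$, and $c_0<0$ implies {\rm(B2)}. Under any of {\rm(B1)--(B3)}, equation \eqref{EP} has a subsolution $v_0$ with $-C_0\le v_0\le0$, for some $C_0>0$.
\end{Lemma}

\begin{proof}
Assume (B3), and let $u$ be a bounded subsolution of $H[u]=a$, with $a>0$. Along a diverging sequence of integer vectors, the translates of $u$ converge to a bounded subsolution $\bar u$ of $H_0=a$. Then $\inf_{k\in\Z^N}\bar u(\cdot+k)$ is a periodic subsolution, so $c_0\le a$. Thus $c_0\le 0$. If $c_0<0$, a periodic solution of $H_0=c_0$ gives (B2).

In all three cases we therefore have a radius $R_0$ and a bounded, locally Lipschitz function $\chi$ on $\R^N$ with $H[\chi]\le0$ for $|x|>R_0$. For a locally Lipschitz $v$, set
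\begin{equation}\label{trunc}
v^M=\max\{\min\{v,\chi+M\},\chi-M\}.
\end{equation}
This function is bounded, and it equals $v$ on $\overline B_{R_0}$ for $M$ large. If $v$ is a subsolution of \eqref{EP}, so is $v^M$. Subtracting a constant we get $v_0$.
\end{proof}

We keep the notation $\chi$, $R_0$, $v_0$, $C_0$. Under (B1) or (B2), $\chi$ agrees for $|x|>R_0$ with the subsolution named in the condition.

\begin{Remark}
If $H(x,0)\le c_f$ for large $|x|$, the truncation \eqref{trunc} with $\chi=0$ produces a bounded subsolution at level $c_f$. So $c=c_f$ and (B1) holds. In particular \eqref{A3} implies $c=c_f$, (B1) and (B2).
\end{Remark}

For fixed $\la>0$ the subsolutions of \eqref{DP} are locally equibounded from above, and their supremum $u_\la$ is a locally Lipschitz solution. This is shown in \cite[Section 3]{IS}, using only (A1), (A2) and the existence of one subsolution. Since $v_0$ is a subsolution of \eqref{DP},
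\begin{equation}\label{lower}
u_\la\ge v_0\ge-C_0\qquad\hbox{and}\qquad H[u_\la]\le C_0\,\la .
\end{equation}
The $u_\la$, $\la\le1$, are therefore locally equi--Lipschitz. Every sequence $\de_j\to0$ has a subsequence along which $u_{\de_j}$ converges locally uniformly, either to a solution of \eqref{EP} bounded from below or to $+\infty$.

\section{Maximal subsolutions of \eqref{DP}}

This section settles the cases (B1) and (B2).

\begin{Theorem}\label{thm:first}
Assume {\rm(B1)} or {\rm(B2)}. Then $u_\la$ converges locally uniformly to
\begin{equation}\label{defw}
w=\sup\{v\mid v\ \hbox{subsolution of \eqref{EP}, $v\le u_\de$ for some $\de>0$}\}.
\end{equation}
Either $w$ is a solution of \eqref{EP} bounded from below, or $w\equiv+\infty$. The second alternative is excluded if {\rm(B2)} holds or if $\A\neq\emptyset$.
\end{Theorem}

We need one lemma.

\begin{Lemma}\label{lem:mono}
Let $v$ be a subsolution of \eqref{EP} with $v\le u_\de^+$ in $\R^N$. Then $v\le u_\la$ for every $\la\in(0,\de]$.
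\end{Lemma}

\begin{proof}
Set $\theta=\la/\de$ and $\psi=v+\theta\,(u_\de-v)^+$. On $\{u_\de\ge v\}$ we have $\psi=(1-\theta)v+\theta u_\de\le u_\de$. By convexity, a.e.\ on this set,
\[H[\psi]\le-\theta\,\de\,u_\de=-\la\,u_\de\le-\la\,\psi .\]
On $\{u_\de<v\}$ the hypothesis forces $\psi=v\le0$, so $\la\psi+H[\psi]\le0$ there too. Thus $\psi$ is a subsolution of \eqref{DP}, and $v\le\psi\le u_\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Lemma \ref{lem:mono} gives $\liminf_{\la\to0}u_\la\ge w$. Let $u_{\de_j}$ converge locally uniformly, with $\de_j\to 0$. If the limit is finite, call it $v$. If it is $+\infty$, let $v$ be $v_0$ plus an arbitrary constant. It suffices to prove $w\ge v$, for then every subsequential limit equals $w$.

Fix $\eps>0$ and a large $R>R_0$. Under (B1) we require $|\chi|\le\eps$ outside $B_R$. Take $\de=\de_j$ with $j$ so large that $u_\de\ge v-\eps$ on $\overline B_R$, and define
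\[
\zeta=\begin{cases}\max\{u_\de,\chi+\eps\}&\hbox{under (B1),}\\
(1-t)\,u_\de+t\,\chi,\quad t=C_0\de/\eta,&\hbox{under (B2).}\end{cases}
\]
Outside $B_R$ we have $H[\zeta]\le0$. In the first case this holds because $u_\de>0$ wherever $u_\de>\chi+\eps$. In the second it follows from \eqref{lower} and convexity. Moreover, for $j$ large,
\[\zeta\le u_\de^++2\eps\ \ \hbox{outside $B_R$},\qquad \zeta\ge v-2\eps\ \ \hbox{on $\overline B_R$.}\]
The function $\hat v=\min\{v-2\eps,\zeta\}-2\eps$ thus equals $v-4\eps$ on $\overline B_R$, is a subsolution of \eqref{EP} in $\R^N$, and satisfies $\hat v\le u_\de^+$. By Lemma \ref{lem:mono}, $\hat v\le u_\de$. Hence $w\ge v-4\eps$ on $B_R$, and the convergence is proved.

Now suppose $w\equiv+\infty$. Under (B1), take any $R>R_0$ with $|\chi|\le1$ outside $B_R$. For small $\la$, the function $\max\{u_\la,\chi+1\}$ is a subsolution of \eqref{EP} which is strict in $B_R$. So $\A=\emptyset$.

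Under (B2), let $v=(u_\la)^M$ as in \eqref{trunc}, with $M$ large, and let $t=2C_0\la/\eta\le1/2$. The bounded function $\psi=(1-t)v+t\chi$ satisfies $H[\psi]\le-C_0\la$ outside $B_{R_0}$. In $B_{R_0}$ it satisfies
\[H[\psi]\le\la\Big(C-\tfrac12\min_{\overline B_{R_0}}u_\la\Big),\]
with $C$ independent of $\la$. For small $\la$ this contradicts $c=0$.
\end{proof}

\begin{Remark}
The infinite limit does occur. For $H=|p|-(1+|x|)^{-1}$ we have $c=0$ and (B1). For every $R$, the function $\frac12\big(\log\frac{1+R}{1+|x|}\big)^+$ is a subsolution of \eqref{DP} when $\la$ is small, so $w\equiv+\infty$.
\end{Remark}

\section{Generalized Mather measures}

We define Mather measures by duality, following \cite{IMT,IS}, but we allow them to charge infinity. Set
\[\G=\{\Phi\in C_b(\R^N)\mid H[u]=\Phi\ \hbox{has a bounded subsolution}\}.\]
This set is convex and contains all nonnegative elements of $C_b(\R^N)$. Let $\MM$ be the set of continuous linear functionals $\mu$ on $(C_b(\R^N),\|\cdot\|)$ with $\langle\mu,1\rangle=1$ and $\mu\ge0$ on $\G$. Let $\MM_0$ be the possibly empty subset of those given by Borel probability measures.

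\begin{Theorem}\label{thm:formula}
Assume either {\rm(B2)}, or {\rm(B1)} and $\inf H>-\infty$. Then the limit \eqref{defw} is
\[w=\sup\{v\mid v\ \hbox{bounded subsolution of \eqref{EP}, $\langle\mu,v\rangle\le0$ for all $\mu\in\MM$}\}.\]
\end{Theorem}

\begin{proof}
Let $v$ compete in this supremum and let $\eps>0$. The function $\eps/2-v$ lies in the closure of the convex cone generated by $\G$. Otherwise the Hahn--Banach theorem would give $\mu\in\MM$ with $\langle\mu,v\rangle>\eps/2$. Hence there are $\de>0$ and a bounded $\psi$ with $H[\psi]\le\de(\eps-v)$. For $\theta=\la/\de\le 1$, the function $\psi_\la=(1-\theta)v+\theta\psi-2\eps$ satisfies
\[\la\psi_\la+H[\psi_\la]\le\la\,\big(\theta(\psi-v)-\eps\big),\]
which is negative for small $\la$. So $u_\la\ge\psi_\la$, and $w\ge v-2\eps$.

Conversely, let $v\le u_\de$ be a subsolution of \eqref{EP} and let $x\in\R^N$. For $M$ large, $\bar v=\max\{\min\{v,\chi+M\},v_0\}$ is a bounded subsolution with $\bar v(x)\ge v(x)$ and $\bar v\le u_\de$. By Lemma \ref{lem:mono}, $\bar v\le u_\la$ for $\la\le\de$, so $H[u_\la]\le-\la\bar v$. If $\inf H>-\infty$, then $u_\la$ is bounded and $-\la\bar v\in\G$. Under (B2) we reach the same conclusion by taking $\la\|\bar v\|\le\eta$ and using $\min\{u_\la,\chi+M'\}$, with $M'$ large, in place of $u_\la$. In both cases $\langle\mu,\bar v\rangle\le0$ for all $\mu\in\MM$.
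\end{proof}

\section{Hamiltonians periodic at infinity}\label{sec:periodic}

By Lemma \ref{lem:basic} and Theorem \ref{thm:first}, the only case left is (B3) with $c_0=0$. We assume it in Sections \ref{sec:periodic}--\ref{sec:asymptotic}, and we take $\la\le1$. We may suppose that $H=H_0$ for $|x|\ge R_0$. We fix a periodic solution $\phi$ of $H_0[\phi]=0$. The letter $C$ denotes constants depending only on these data, unless otherwise stated.

Choose $\kappa$ such that $|p|\le\kappa$ whenever $H(x,p)\le C_0+1$ or $H_0(x,p)\le C_0+1$. Then $u_\la$, $\phi$ and all subsolutions of \eqref{EP} are $\kappa$--Lipschitz. Each $u_\la$ is bounded, because $H$ is bounded from below. Let $\Lambda\ge1$ be a Lipschitz constant in $p\in B_{\kappa+1}$ for $H$ and $H_0$, uniformly in $x$. Set
\[L(x,q)=\max_{|p|\le\kappa}\{-p\cdot q-H(x,p)\}\qquad\hbox{for $|q|\le\Lambda$,}\]
and define $L_0$ from $H_0$ in the same way. A \emph{curve} will always be $\Lambda$--Lipschitz. With this sign convention, optimal curves run forward in time; see Appendix \ref{app:control}.

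For a bounded function $v$ and a curve $\ga$ on $[0,T]$, we put
\[D_\la(v,\ga)=\int_0^Te^{-\la s}L(\ga,\dot\ga)\,ds+e^{-\la T}v(\ga(T))-v(\ga(0)).\]
The middle term is omitted if $T=+\infty$. A sequence of curves $\ga_n:[0,T_n]\to\R^N$ is called \emph{remote} if
\[\min|\ga_n|\to+\infty\qquad\hbox{and}\qquad|\ga_n(0)|/T_n\to0 .\]
The selection is governed by two conditions on a bounded subsolution $v$ of \eqref{EP}:
\begin{enumerate}
\item[(M)] $\int v\,d\mu\le0$ for every $\mu\in\MM_0$;
\item[(E)] $\liminf_nD_{\la_n}(v,\ga_n)\ge0$ whenever $\ga_n$ is remote and $\la_nT_n$ converges to some $\tau\in(0,+\infty)$.
\end{enumerate}

\begin{Theorem}\label{thm:periodic}
Assume {\rm(B3)} and $c_0=0$. Then $u_\la$ converges locally uniformly to a bounded solution of \eqref{EP}. This solution is the largest bounded subsolution satisfying {\rm(M)} and {\rm(E)}.
\end{Theorem}

The proof will be completed in Section \ref{sec:asymptotic}. We measure curves by their reduced periodic action
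\[\ell(\ga;a,b)=\int_a^bL_0(\ga,\dot\ga)\,ds+\phi(\ga(b))-\phi(\ga(a)),\]
and write $\ell(\ga)$ when $[a,b]$ is the whole domain. This quantity is additive and invariant under integer translations, and $0\le\ell(\ga;a,b)\le C(b-a)$. In particular a segment run at unit speed has action at most $C$ times its length. A curve is \emph{null} if its action vanishes on every interval.

If $\ga:[0,T]\to\R^N$ avoids $B_{R_0}$, integration by parts gives
\begin{multline}\label{parts}
D_\la(v,\ga)+(v-\phi)(\ga(0))=\int_0^T\la e^{-\la s}\big[\ell(\ga;0,s)-\phi(\ga(s))\big]ds\\
+e^{-\la T}\big[\ell(\ga)+(v-\phi)(\ga(T))\big].
\end{multline}
Set $z_\la=u_\la-\phi$. Since $D_\la(u_\la,\ga)\ge0$, we get for such curves
\begin{equation}\label{dpp}
z_\la(\ga(0))\le\int_0^T\la e^{-\la s}\big[\ell(\ga;0,s)-\phi(\ga(s))\big]ds+e^{-\la T}\big[\ell(\ga)+z_\la(\ga(T))\big].
\end{equation}

\begin{Lemma}\label{lem:bound}
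The functions $u_\la$, $\la\le1$, are equibounded in $\R^N$.
\end{Lemma}

\begin{proof}
The lower bound is \eqref{lower}. By Appendix \ref{app:control}, a null curve defined on $[0,+\infty)$ starts from every point. We claim that some such curve lies in a half--space.

Take one of them, $\si$, with first coordinate $\si^1$. If $\si^1$ is bounded from above, the claim holds. Otherwise, consider the arc which ends when $\si^1$ first reaches $\si^1(0)+n$, and starts at the last earlier time at which $\si^1=\si^1(0)$. Its duration is at least $n/\Lambda$. After time shifts and integer translations, a subsequence of these arcs converges to a null curve on $[0,+\infty)$ whose first coordinate is bounded from below.

An integer translate of the curve just found avoids $B_{R_0}$. By \eqref{dpp}, $z_\la\le\|\phi\|$ at its initial point. The Lipschitz bound then gives $z_\la\le C$ on $\overline B_{R_0}$. From any other point $x$, follow a null curve until it meets $\overline B_{R_0}$, or forever if it does not. Then \eqref{dpp} gives $z_\la(x)\le\max\{\|\phi\|,C\}$.
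\end{proof}

From now on we fix a sequence $\de_j\to0$ along which $u_{\de_j}$ converges locally uniformly. We call $w$ its limit and set $Z=w-\phi$. The function $Z$ is bounded and Lipschitz, and
\begin{equation}\label{Zsub}
Z(\ga(a))\le\ell(\ga;a,b)+Z(\ga(b))\qquad\hbox{if $\ga([a,b])$ avoids $B_{R_0}$.}
\end{equation}

\section{Localization results}

Let $\Omega$ be the space of curves $\R\to\R^N$ modulo integer translations, with the topology of local uniform convergence. It is compact and metrizable, and time shifts define a flow on it. We call a curve \emph{free} if it is null and is a regular point of this flow (Appendix \ref{app:ergodic}). The null curves form a nonempty compact invariant set, so free curves exist. For a free curve $\si$ the limits
\[\rho(\si)=\lim_{t\to+\infty}\frac{\si(t)}t,\qquad f(\si)=-\lim_{t\to+\infty}\frac1t\int_0^t\phi(\si(s))\,ds\]
exist, being time averages of continuous functions on $\Omega$.

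A free curve returns, at arbitrarily large times, arbitrarily close to each of its points modulo $\Z^N$. Cover its projection on the torus by finitely many small balls centered on it, and choose one connecting arc for each ordered pair of centers. Adding short segments at both ends, we obtain:
\begin{enumerate}
\item[(R)] for every $\alpha>0$ there is $M$ such that, for all $s,s'$, the point $\si(s)$ can be joined to an integer translate of $\si(s')$ by a curve of duration at most $M$ and action at most $\alpha$.
\end{enumerate}

We define
\[P(y)=\inf\{\ell(\ga)+f(\si)\mid\si\ \hbox{free, $\ga$ joins $y$ to a point of $\si(0)+\Z^N$}\}.\]
This function is finite, periodic and Lipschitz. The goal of the section is:

\begin{Proposition}\label{prop:tubes}
For every $\eps>0$ there are $R>0$ and a finite set $\mathcal E$ of unit vectors such that
\[\{Z>P+\eps\}\subset\bigcup_{\ee\in\mathcal E}\{y\mid\dist(y,\R_+\ee)\le R\}.\]
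\end{Proposition}

The point is that one can imitate a free curve for a time much longer than $1/\la$ without meeting the perturbation, unless the drift points at it. The difficulty comes from the sublinear fluctuations of the curve. We compensate for them in advance by a short climb, using a stopping argument in the spirit of the maximal ergodic theorem (compare \cite{Pe}).

\begin{Lemma}\label{lem:escape}
Let $\si$ be free and $\eps>0$. There is $R$ such that $Z(y)\le f(\si)+\eps$ for every $y\in\si(0)+\Z^N$ with $\dist(y,-\R_+\rho(\si))\ge R$.
\end{Lemma}

\begin{proof}
Fix $\alpha\in(0,1)$, let $M$ be given by (R), and take $R=R_0+3\Lambda M+4$. Projecting $y$ on the cone $-\R_+\rho(\si)$, we find a unit vector $\ee$ with $\ee\cdot y\ge R$ and $\ee\cdot\rho(\si)\ge0$. Set
\[S(s)=\ee\cdot\si(s),\qquad T=\frac1{\alpha\la},\qquad h=1+\sup_{0\le s\le s'\le s+\alpha^2T}\big(S(s')-S(s)\big).\]
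Call a time $s\ge0$ \emph{good} if $\Psi_\la(\si(s+\cdot))<f(\si)+\alpha$, where
\[\Psi_\la(\omega)=-\int_0^\infty\la e^{-\la r}\phi(\omega(r))\,dr\qquad\hbox{for $\omega\in\Omega$.}\]
Let $\nu$ be the ergodic measure generated by $\si$. By Birkhoff's theorem, $\Psi_\la\to f(\si)$ $\nu$--a.e.\ as $\la\to0$. So for small $\la$ the closed set $\{\Psi_\la\ge f(\si)+\alpha\}$ has measure at most $\alpha^2/4$. The times which are not good then have upper density at most $\alpha^2/4$.

We claim that there is a good time $s_*$ with
\begin{equation}\label{drop}
S\ge S(s_*)-2h\qquad\hbox{on $[s_*,s_*+T]$.}
\end{equation}
Suppose not, and define $0=s_0<s_1<\cdots$ by steps of two kinds. If $[s_k,s_k+\alpha^2T]$ contains a good time $s$, choose $s_{k+1}\in(s,s+T]$ with $S(s_{k+1})<S(s)-2h$. Such a step lowers $S$ by more than $h$, and its duration is between $h/\Lambda$ and $2T$. Otherwise put $s_{k+1}=s_k+\alpha^2T$. Such a step raises $S$ by at most $h$ and contains no good time.

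Up to time $t=s_k\to+\infty$, the steps of the second kind last at most $(\alpha^2/4+o(1))\,t$ in total. Their number is thus at most $(1/4+o(1))\,t/T$, while there are at least $(3/8-o(1))\,t/T$ steps of the first kind. Therefore $S(t)-S(0)\le-(1/8-o(1))\,h\,t/T$. This contradicts $\ee\cdot\rho(\si)\ge0$ and proves \eqref{drop}.

By the definition of $h$ there is an interval $[a,b]$ of length at most $\alpha^2T$ with $S(b)-S(a)\ge h-2$. Moving $a$ to a minimum point of $S$ on it, we may assume $S\ge S(a)$ on $[a,b]$. Starting from $y$, we run through integer translates of the three arcs
\[\si|_{[a,b]},\qquad\si|_{[a,b]},\qquad\si|_{[s_*,s_*+T]},\]
reaching the beginning of each by a curve given by (R). The first two arcs gain at least $2h-4$ in the direction $\ee$, and the third loses at most $2h$. The resulting curve $\ga$ thus satisfies
\[\ee\cdot\ga\ge\ee\cdot y-3\Lambda M-4\ge R_0,\qquad\ell(\ga)\le3\alpha .\]
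Its last arc begins at a time $t_0$ with $\la t_0\le3M\la+2\alpha\le3\alpha$ for small $\la$. Since $s_*$ is good and $e^{-\la T}\le\alpha$, \eqref{dpp} and Lemma \ref{lem:bound} give $z_\la(y)\le f(\si)+C\alpha$ for all small $\la$. It remains to choose $\alpha\le\eps/C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tubes}]
Choose almost minimizers in the definition of $P$ at the points of a fine finite net of the torus. We obtain free curves $\si_1,\dots,\si_p$ and a constant $M$ with the following property. Every $y$ is joined to a point $y'\in\si_i(0)+\Z^N$, for some $i$, by a curve $\ga$ of diameter at most $M$ with $\ell(\ga)+f(\si_i)\le P(y)+\eps/2$.

Suppose that $y$ is at distance at least $R$ from all the sets $-\R_+\rho(\si_i)$, with $R$ large. Then $\ga$ avoids $B_{R_0}$, and Lemma \ref{lem:escape} gives $Z(y')\le f(\si_i)+\eps/2$. By \eqref{Zsub}, $Z(y)\le P(y)+\eps$.
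\end{proof}

\section{Long excursions}

The core of the proof of Theorem \ref{thm:periodic} is:

\begin{Proposition}\label{prop:E}
The function $w$ satisfies {\rm(E)}.
\end{Proposition}

Let $\ga_n$ be remote, with $\la_nT_n\to\tau\in(0,+\infty)$. It suffices to prove the inequality in (E) along some subsequence of any given one, so we pass to subsequences freely. By \eqref{parts}, $D_{\la_n}(w,\ga_n)\ge e^{-\la_nT_n}\ell(\ga_n)-C$. We may therefore assume that $\ell(\ga_n)$ is bounded.

\subsection*{The limit measure}
Set $\Delta_n=T_n/\tau$, and extend $\ga_n$ to $\R$ by constants. Let $\Theta_n$ be the image of Lebesgue measure on $[0,\tau]$ under
\[t\mapsto\big(t,\ga_n(\Delta_nt+\cdot)\big)\in[0,\tau]\times\Omega .\]
By the theorems of Helly and Ascoli and by weak compactness, we may assume that
\[\ell(\ga_n;0,\Delta_nt)\to\ell_\infty(t),\qquad\ga_n(\Delta_nt)/\Delta_n\to\xi(t),\qquad\Theta_n\rightharpoonup\Theta,\]
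where $\ell_\infty$ is nondecreasing and $\xi(0)=0$. We may also assume that the limits
\[Y=\lim_nZ(\ga_n(0)),\qquad G=\lim_n\big[\ell(\ga_n)+Z(\ga_n(T_n))\big]\]
exist.

The first marginal of $\Theta$ is Lebesgue measure. Since $\Delta_n\to+\infty$, $\Theta$ is invariant under the flow acting on the second variable. For each $r>0$, the function $\si\mapsto\ell(\si;-r,r)$ is nonnegative and lower semicontinuous, and its $\Theta_n$--integral is at most $2r(\ell(\ga_n)+Cr)/\Delta_n\to0$. So $\Theta$--almost every curve is null, and hence free.

Call $(t,\si)$ \emph{typical} if it belongs to the support of $\Theta$, $\si$ is free, and $t\in(0,\tau)$ is a continuity point of $\ell_\infty$. Almost every pair is typical. For a typical pair there are times $s_n$ with
\begin{equation}\label{visit}
s_n/\Delta_n\to t,\qquad\ga_n(s_n+\cdot)\to\si\ \hbox{ in $\Omega$},\qquad\ell(\ga_n;0,s_n)\to\ell_\infty(t).
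\end{equation}
We set $g(t,\si)=\ell_\infty(t)+f(\si)$, which is a bounded function.

Apply Birkhoff's theorem to $\si(1)-\si(0)$ and to $e^{-t}\phi(\si(0))$. The first gives
\begin{equation}\label{drift}
\xi(b)-\xi(a)=\int_{\{a<t<b\}}\rho(\si)\,d\Theta\qquad\hbox{for $0\le a<b\le\tau$.}
\end{equation}
The second, together with \eqref{parts}, gives
\[D_{\la_n}(w,\ga_n)\to J-Y,\qquad\hbox{where}\quad J=\int e^{-t}g\,d\Theta+e^{-\tau}G .\]
We must prove $Y\le J$.

\subsection*{Reduction to a half--tube}
Fix $\eps>0$. Let $s_n^*$ be the first time in $[0,T_n]$ at which $Z(\ga_n)\le P(\ga_n)+\eps$, or $T_n$ if there is none. We may assume that
\[s_n^*/\Delta_n\to t^*,\qquad\ell(\ga_n;0,s_n^*)+Z(\ga_n(s_n^*))\to G^* .\]
By \eqref{Zsub}, $Y\le G^*\le G$. If $(t,\si)$ is typical and $t>t^*$, then \eqref{visit} and the definition of $P$ give
\[Z(\ga_n(s_n^*))-\eps\le P(\ga_n(s_n^*))\le\ell(\ga_n;s_n^*,s_n)+f(\si)+o(1),\]
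so that $g(t,\si)\ge G^*-\eps$. For $0\le a\le t^*$ define
\[K(a)=\int_{\{a<t<t^*\}}e^{-(t-a)}g\,d\Theta+e^{-(t^*-a)}G^* .\]
The function $K$ is continuous, and the above shows that $J\ge K(0)-\eps$. It is thus enough to prove
\begin{equation}\label{goal}
Y\le K(0).
\end{equation}

This is clear if $t^*=0$, so let $t^*>0$. The half--tubes of Proposition \ref{prop:tubes} are pairwise disjoint far from the origin. Hence, for large $n$, the connected set $\ga_n([0,s_n^*])$ lies in just one of them. We may assume that its direction $\ee$ does not depend on $n$. We call $\ee\cdot y$ the \emph{height} of $y$. Three facts follow.
\begin{itemize}
\item The minimal height of $\ga_n$ on $[0,s_n^*]$ tends to $+\infty$.
\item On $[0,t^*]$ we have $\xi(t)=h(t)\,\ee$, with $h\ge0$ and $h(0)=0$.
\item If $(t,\si)$ is typical and $t<t^*$, then by \eqref{visit} the curve $\si$ stays at bounded distance from the line $\R\ee$. In particular $\rho(\si)=\varrho(\si)\,\ee$ for a scalar $\varrho(\si)$.
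\end{itemize}

\subsection*{Stretching}
A \emph{plan} consists of typical pairs $(t_i,\si_i)$ with $t_1<\dots<t_m<t^*$ and of durations $a_i>0$, such that
\[h_i:=\sum_{k\le i}a_k\,\varrho(\si_k)>0\qquad\hbox{for $i=1,\dots,m$.}\]
With $A_i=a_1+\dots+a_i$, $A_0=0$ and $g_i=g(t_i,\si_i)$, its \emph{value} is
\[V=\sum_{i=1}^m\big(e^{-A_{i-1}}-e^{-A_i}\big)\,g_i+e^{-A_m}G^* .\]

\begin{Lemma}\label{lem:plan}
Every plan has value $V\ge Y$.
\end{Lemma}

\begin{proof}
We argue by induction on $m$. For $m=0$ the statement is $G^*\ge Y$. Deleting the last pair lowers $V$ by $(e^{-A_{m-1}}-e^{-A_m})(g_m-G^*)$. If $g_m\ge G^*$, the induction hypothesis applies. So let $g_m<G^*$. Then $V$ decreases as $a_m$ increases, and we distinguish two cases.

\emph{Closed case:} $\varrho(\si_m)<0$. We increase $a_m$ until $h_m=0$, and prove $Y\le V$ for these new durations.

\emph{Open case:} $\varrho(\si_m)\ge0$. We prove $Y\le V+C'e^{-A_m}$, with $C'$ independent of $a_m$. Letting $a_m\to+\infty$ then gives the assertion.

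\smallskip
\emph{Step 1: detours with compatible displacements.}
For large $r$ put $\theta_i(r)=a_ir$, with one exception. In the closed case, $\theta_m(r)$ is the first time $\theta\ge0$ at which
\[\ee\cdot\si_m(\theta)=-\sum_{i<m}\ee\cdot\si_i(a_ir).\]
The right--hand side is $-(h_{m-1}+o(1))\,r$, with $h_{m-1}>0$. So $\theta_m(r)$ is well defined for large $r$, and $\theta_m(r)/r\to a_m$. Moreover $\ee\cdot\si_m$ attains its minimum over $[0,\theta_m(r)]$ at $\theta_m(r)$.

Let $\Gamma=(\Z^N)^m$ in the open case, and $\Gamma=\{k\in(\Z^N)^m\mid\sum_ik_i=0\}$ in the closed case. Consider, for large $r$, the points
\[X(r)=\big(\si_1(\theta_1(r)),\dots,\si_m(\theta_m(r))\big)\in(\R^N)^m/\Gamma .\]
They form a relatively compact set. This is obvious in the open case. In the closed case it holds because $\sum_i\si_i(\theta_i(r))$ has height zero and stays at bounded distance from $\R\ee$, and so is bounded.

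Fix $\alpha\in(0,1/3)$. By compactness we can choose:
\begin{itemize}
\item $r_0$ such that $X(r)$ is within $\alpha$ of $X(r_0)$ for arbitrarily large $r$;
\item $r_1,\dots,r_p$ such that every $X(r)$ is within $\alpha$ of some $X(r_l)$;
\item for each $l$, some $r_l'$ such that $X(r_l')$ is within $\alpha$ of $X(r_0)$ and $\theta_i(r_l')>\theta_i(r_l)$ for all $i$.
\end{itemize}
Given a large $r$, pick $l$ and $k',k''\in\Gamma$ such that, for all $i$,
\begin{align*}
|\si_i(\theta_i(r))-\si_i(\theta_i(r_l))-k_i'|&\le\alpha,\\
|\si_i(\theta_i(r_l'))-\si_i(\theta_i(r_0))-k_i''|&\le\alpha .
\end{align*}
Set $k=k'+k''\in\Gamma$ and $y_i=\si_i(\theta_i(r_0))$. The $i$-th \emph{detour} first follows $\si_i$ on $[\theta_i(r_0),\theta_i(r)]$; we call this its \emph{long arc}. It continues with a short segment, then with $\si_i+k_i'$ on $[\theta_i(r_l),\theta_i(r_l')]$, and ends with a short segment to $y_i+k_i$.

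Thus the detour joins $y_i$ to $y_i+k_i$ and has action at most $C\alpha$. The part after the long arc lasts at most $M$, with $M$ independent of $r$. In particular $\ee\cdot k_i=(a_i\,\varrho(\si_i)+o(1))\,r$.

\smallskip
\emph{Step 2: insertion.}
By \eqref{visit} there are times $s_{n,i}$ such that
\[s_{n,i}/\Delta_n\to t_i,\qquad\ell(\ga_n;0,s_{n,i})\to\ell_\infty(t_i),\qquad\ga_n(s_{n,i})\to y_i\ \hbox{ modulo $\Z^N$.}\]
Fix $n$ large, so that $0<s_{n,1}<\dots<s_{n,m}<s_n^*$. Attaching two segments of length at most $\alpha$ to an integer translate of the $i$-th detour, we get a curve from $\ga_n(s_{n,i})$ to $\ga_n(s_{n,i})+k_i$. We insert these curves into $\ga_n|_{[0,s_n^*]}$ at the times $s_{n,i}$, each time translating all that follows by $k_i$. The resulting curve $\ga^r$ goes from $\ga_n(0)$ to $\ga_n(s_n^*)+\sum_ik_i$. In the closed case it ends exactly at $\ga_n(s_n^*)$.

We check that $\ga^r$ has height at least $R_0$, if $n$ is large and then $r$ is large.
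\begin{itemize}
\item Before the first detour $\ga^r$ is a piece of $\ga_n|_{[0,s_n^*]}$. The same holds after the last detour in the closed case.
\item Since $\varrho(\si_1)>0$, the height of $\si_1$ is bounded from below on $[0,+\infty)$. On the first detour the height of $\ga^r$ is thus at least $\ee\cdot\ga_n(s_{n,1})$ minus a constant independent of $n$ and $r$.
\item In the closed case, the long arc of the last detour is lowest at its end. From there $\ga^r$ reaches $\ga_n(s_{n,m})$ within time $M+1$. So on this detour the height is at least $\ee\cdot\ga_n(s_{n,m})-\Lambda(M+1)-1$.
\item On the rest of the curve, the height divided by $r$ differs by $o(1)$, uniformly, from a number between the least and the greatest of the positive $h_i$.
\end{itemize}

\smallskip
\emph{Step 3: the cost.}
Apply \eqref{dpp} to $\ga^r$ with $\la=\de_j$ and $r=1/\de_j$, and let $j\to\infty$ with $n$ fixed. The $i$-th long arc occupies the times between $(A_{i-1}+o(1))\,r$ and $(A_i+o(1))\,r$. All the other parts have bounded total duration. On this arc the accumulated action is at most $\ell(\ga_n;0,s_{n,i})+Cm\alpha$. The integral of $-\la e^{-\la s}\phi(\ga^r)$ over it tends to $(e^{-A_{i-1}}-e^{-A_i})f(\si_i)$. Therefore
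\begin{multline*}
Z(\ga_n(0))\le\sum_{i=1}^m\big(e^{-A_{i-1}}-e^{-A_i}\big)\big[\ell(\ga_n;0,s_{n,i})+f(\si_i)\big]\\
+e^{-A_m}\big[\ell(\ga_n;0,s_n^*)+b_n\big]+Cm\alpha .
\end{multline*}
Here $b_n=Z(\ga_n(s_n^*))$ in the closed case, and $b_n=\sup_{\la\le1}\|z_\la\|$ in the open case. Letting $n\to\infty$ and then $\alpha\to0$, we get the required inequality in both cases.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:E}]
Let $t_0$ be the largest $a\in[0,t^*]$ such that $\varrho\le0$ almost everywhere on $\{t<a\}$. Since $h(t_0)\ge0$, \eqref{drift} shows that $h(t_0)=0$ and that $\varrho=0$ a.e.\ on $\{t<t_0\}$.

Let $(t,\si)$ be typical with $\rho(\si)=0$, and let $s_n$ be as in \eqref{visit}. Since $|\ga_n(s_n)|\to+\infty$ and $Z$ is Lipschitz, Lemma \ref{lem:escape} gives $\limsup_nZ(\ga_n(s_n))\le f(\si)$. By \eqref{Zsub}, $Y\le g(t,\si)$. Hence
\[K(0)\ge(1-e^{-t_0})\,Y+e^{-t_0}K(t_0),\]
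and \eqref{goal} reduces to $Y\le K(t_0)$. This is clear if $t_0=t^*$.

Otherwise fix $t'\in(t_0,t^*)$. On $\{t_0<t<t'\}$ the mean of $\varrho$ is $h(t')/(t'-t_0)\ge0$, and $\varrho>0$ on a subset of positive measure. So there is a typical pair $(t_1,\si_1)$ with
\[t_0<t_1<t',\qquad\varrho(\si_1)>0,\qquad\varrho(\si_1)\ge h(t')/(t'-t_0).\]
Put $a_1=2(t'-t_0)$. Then $h_1=a_1\varrho(\si_1)>h(t')$.

Next draw $m-1$ independent pairs from the normalized restriction of $\Theta$ to $\{t'<t<t^*\}$. Almost surely they are typical and have distinct times. Label them $(t_i,\si_i)$, $2\le i\le m$, in increasing order of time, and give each the duration $a_i=(t^*-t')/(m-1)$. Use the Glivenko--Cantelli theorem, with the bounded weights $1$ and $\varrho$, and \eqref{drift}. Almost surely, as $m\to\infty$ and uniformly in $i\ge2$,
\[A_i=a_1+t_i-t'+o(1),\qquad h_i=h_1+h(t_i)-h(t')+o(1).\]
Since $h\ge0$ and $h_1>h(t')$, we have a plan for large $m$. By the law of large numbers, its value tends to $(1-e^{-a_1})\,g_1+e^{-a_1}K(t')$. By Lemma \ref{lem:plan} this quantity is at least $Y$. As $g$ is bounded and $K$ is continuous, letting $t'\to t_0$ gives $Y\le K(t_0)$.
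\end{proof}

\section{Asymptotic results}\label{sec:asymptotic}

It remains to prove the following lower bound.

\begin{Proposition}\label{prop:lower}
If $v$ is a bounded subsolution of \eqref{EP} satisfying {\rm(M)} and {\rm(E)}, then $\liminf_{\la\to0}u_\la\ge v$.
\end{Proposition}

In this section constants may depend on $v$. Along a curve $\ga$, put $E_\ga=L(\ga,\dot\ga)+\frac d{ds}v(\ga)$. Then $E_\ga\ge0$ a.e.\ by \eqref{chain}, and
\begin{equation}\label{DE}
D_\la(v,\ga)=\int_0^Te^{-\la s}\big(E_\ga-\la\,v(\ga)\big)\,ds .
\end{equation}
We first put (E) in a form which can be summed over many excursions.

\begin{Lemma}\label{lem:sum}
For every $\eps>0$ there is $R_\eps$ with the following property. Let $R\ge R_\eps$, $\la\le R^{-2}$, and let $\ga$ be a curve of duration $T\in[R^2,+\infty]$ with $|\ga|\ge R=|\ga(0)|$. Then
\[D_\la(v,\ga)\ge-\eps\,(1-e^{-\la T}).\]
\end{Lemma}

\begin{proof}
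Fix $\alpha\in(0,1)$. There is $R_\alpha$ such that, for $R\ge R_\alpha$ and all curves as in the statement,
\begin{equation}\label{middle}
D_\la(v,\ga)\ge-\alpha^2\qquad\hbox{whenever $\alpha\le\la T\le1/\alpha$.}
\end{equation}
Indeed, a sequence of counterexamples with $R\to+\infty$ would be remote and would contradict (E).

If $\la T>1/\alpha$, apply \eqref{middle} to the restriction of $\ga$ to $[0,1/(\alpha\la)]$, whose duration is at least $R^2$. By \eqref{DE}, $D_\la(v,\ga)\ge-\alpha^2-e^{-1/\alpha}\|v\|$.

If $\la T<\alpha$, set $\la'=\alpha/T$ and $\theta=\la/\la'<1$. By \eqref{DE} and $E_\ga\ge0$,
\[D_\la(v,\ga)-\theta D_{\la'}(v,\ga)\ge-\la\int_0^T\big(e^{-\la s}-e^{-\la's}\big)\,v(\ga)\,ds\ge-\alpha\,\la T\,\|v\| .\]
Applying \eqref{middle} to $\la'$, we get $D_\la(v,\ga)\ge-(1+\|v\|)\,\alpha\,\la T$.

In all three ranges $D_\la(v,\ga)\ge-C\alpha\,(1-e^{-\la T})$, and we choose $\alpha\le\eps/C$.
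\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Fix $x$ and a sequence $\la_n\to0$ along which $u_{\la_n}(x)\to\liminf_{\la\to0}u_\la(x)$. By \eqref{value} there are curves $\ga_n$ on $[0,+\infty)$, starting at $x$, with
\begin{equation}\label{almost}
u_{\la_n}(x)=v(x)+D_{\la_n}(v,\ga_n)+o(1).
\end{equation}
By \eqref{DE} and Lemma \ref{lem:bound}, the integrals $\int_0^\infty e^{-\la_ns}E_{\ga_n}ds$ are bounded. Let $\mu_n$ be the image under $\ga_n$ of the probability measure $\la_ne^{-\la_ns}ds$. Along a subsequence, $\mu_n$ converges vaguely to a measure $\mu$ of mass at most $1$.

We claim that $\int\Phi\,d\mu\ge0$ for all $\Phi\in\G$. Let $\psi$ be bounded with $H[\psi]\le\Phi$. Replacing $(\psi,\Phi)$ by $((1-t)v+t\psi,\,t\Phi)$ with $t>0$ small, we may assume $\Phi\le1$, so that $\psi$ is $\kappa$--Lipschitz. By \eqref{chain},
\[-\Phi(\ga_n)\le E_{\ga_n}+\frac d{ds}(\psi-v)(\ga_n).\]
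Take $\omega_r\in C^1_c(\R^N)$ with $0\le\omega_r\le1$, $\omega_r=1$ on $B_r$ and $|D\omega_r|\le1/r$. Multiply the inequality by $\la_ne^{-\la_ns}\omega_r(\ga_n)$ and integrate by parts. This gives
\[-\int\omega_r\Phi\,d\mu_n\le C'(\la_n+1/r),\]
with $C'$ independent of $n$ and $r$. Letting $n\to\infty$ and then $r\to\infty$ proves the claim. Thus $\mu$ is zero or a positive multiple of an element of $\MM_0$, and (M) gives $\int v\,d\mu\le0$.

Given $\eps>0$, choose $R>\max\{R_\eps,|x|\}$ with $\mu(\R^N\setminus B_R)<\eps$ and $\mu(\partial B_R)=0$. We split the integral \eqref{DE} for $\ga_n$ into two parts.

The first part is over the components $(a,b)$ of $\{s\mid|\ga_n(s)|>R\}$ of length at least $R^2$. For large $n$, by Lemma \ref{lem:sum}, each contributes at least $-\eps\,(e^{-\la_na}-e^{-\la_nb})$. Together they contribute at least $-\eps$.

The remaining times include all those spent in $\overline B_R$, and at each of them $|\ga_n|\le R':=R+\Lambda R^2$. Discarding $E_{\ga_n}\ge0$ there, we obtain
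\[D_{\la_n}(v,\ga_n)\ge-\eps-\int_{\overline B_R}v\,d\mu_n-\|v\|\,\mu_n\big(\overline B_{R'}\setminus B_R\big).\]
By vague convergence and $\int v\,d\mu\le0$, the lower limit of the right--hand side is at least $-(1+2\|v\|)\,\eps$. Since $\eps$ is arbitrary, \eqref{almost} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
By Lemma \ref{lem:bound} the family $u_\la$ is equibounded and equi--Lipschitz. Let $w=\lim_ju_{\de_j}$ be any of its cluster points as $\la\to0$. It is a bounded solution of \eqref{EP}, and it satisfies (E) by Proposition \ref{prop:E}. Since $-\de_ju_{\de_j}\in\G$, we have $\int u_{\de_j}d\mu\le0$ for $\mu\in\MM_0$. Dominated convergence then gives (M).

By Proposition \ref{prop:lower}, $w$ lies above every bounded subsolution satisfying (M) and (E). So it is the largest one, and there is only one cluster point.
\end{proof}

Theorems \ref{thm:first} and \ref{thm:periodic}, with Lemma \ref{lem:basic}, prove the theorem stated in the Introduction.

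\section{Examples}\label{sec:examples}

Let $\beta(r)=\sin^2(\log\log r)$ for $r\ge e$ and $\beta(r)=0$ for $r\le e$. This function is of class $C^1$, with $|\beta'(r)|\le1/(r\log r)$ for $r\ge e$. It has no limit at infinity, but
\begin{equation}\label{slow}
\beta\big(t/\la+O(1)\big)-\beta(1/\la)\to0\qquad\hbox{as $\la\to0$, for every $t>0$.}
\end{equation}
Fix $b\in(0,1/2]$ and set $\chi(x)=-b\,\beta(|x|)$. In the first two examples $H$ is bounded from below, uniformly continuous, and has a bounded critical subsolution. So $u_\la$ is bounded, and the usual comparison principle for bounded sub- and supersolutions applies.

\begin{Example}[Sharpness of (B1) and (B2)]
Let $g(x)=x/\max\{1,|x|\}$ and
\[H(x,p)=|p-D\chi(x)-g(x)|-|g(x)| .\]
We have $H[\chi]=0$ and $\min_pH(0,p)=0$, so $c=c_f=0$. Adding to $\chi$ a primitive of $g$ gives a subsolution which is strict away from the origin, so $\A=\{0\}$. Furthermore $|H(x,0)|\le|D\chi(x)|\to0$ at infinity.

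The function $z=u_\la-\chi$ solves
\[\la z+|Dz-g|-|g|=\la b\,\beta(|x|).\]
Consider the radial function
\[\bar z(x)=b\int_0^\infty\la e^{-\la s}\beta(|x|+s)\,ds .\]
It satisfies $0\le\bar z\le b$ and $\la\bar z-\partial_r\bar z=\la b\beta$. It is a supersolution: away from the origin $|D\bar z-g|-|g|\ge-\partial_r\bar z$, and at the origin $g$ and $\beta$ vanish.

For $\la\le1$, the function $\underline z=\min\{\bar z,(|x|-1)^+\}$ is a subsolution. Indeed it vanishes in $B_1$. Outside $B_1$, the branch $\bar z$ solves the equation because $\partial_r\bar z\le1$, and on the other branch the left--hand side is at most $\la b-1<0$.

By comparison $z=\bar z$ for $|x|\ge2$, and $z(0)\ge0$. Since $\la z\le|g|+\la b\beta$, we have $z(0)=0$. By \eqref{slow} and dominated convergence,
\[u_\la(0)=0,\qquad u_\la(x)=\chi(x)+b\,\beta(1/\la)+o(1)\quad\hbox{for $|x|\ge2$.}\]
So the family is equibounded and does not converge, even after subtracting constants.

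Thus $H(x,0)\le c$ cannot be weakened to $\lim_{|x|\to\infty}H(x,0)=c$. The subsolution in (B1) cannot be allowed any positive oscillation at infinity, and $\eta$ cannot be $0$ in (B2).
\end{Example}

\begin{Example}[Sharpness of (B3)]
Let $H_0(p)=\max\{-p_1,|p|-1\}$, $V=-\partial_1\chi$, and $H=H_0-V$. Then $V=O(1/(|x|\log|x|))$ at infinity, and $H_0(p)=-p_1$ for $|p|\le1/2$. We have $H[\chi]=0$. If $H[u]\le a<0$, then $\partial_1(u-\chi)\ge-a$ and $u$ is unbounded. Hence $c=0$.

Let $\ee_1$ be the first coordinate vector. The bounded function
\[u(x)=\chi(x)-\int_0^\infty\la e^{-\la s}\chi(x+s\,\ee_1)\,ds\]
satisfies $|Du|\le1/2$ and $\la u-\partial_1u=V$, so it equals $u_\la$. By \eqref{slow}, $u_\la(x)=\chi(x)+b\,\beta(1/\la)+o(1)$, which converges at no point.
\end{Example}

\begin{Example}[Nonuniqueness under \eqref{A3}]
Let $\psi(x)=\cosh|x|-1$ and
\[H(x,p)=|p-D\psi(x)|-|D\psi(x)|-\min\{|x|,1\}.\]
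Then $H(x,p)\le|p|-\min\{|x|,1\}$ and $\max_x\min_pH=0$. So $c=c_f=0$, and \eqref{A3} holds, as does the stronger condition (A3) of \cite{IS}.

The constants $0$ and $1/\la$ are a subsolution and a supersolution of \eqref{DP}. Perron's method gives a solution between them. On the other hand $\psi\le|D\psi|$, so for $\la\le1$ the function $\psi$ is a subsolution and $u_\la\ge\psi$ is unbounded. Hence \eqref{DP} has two different nonnegative solutions, contrary to the conjecture in \cite[Section 3]{IS}. Nonuniqueness for a Hamiltonian with $H(x,0)\equiv0$, which does not satisfy \eqref{A3}, is observed in \cite{GH}.
\end{Example}

\appendix

\section{Optimal control facts}\label{app:control}

We use the notation of Section \ref{sec:periodic}. The functions $L$ and $L_0$ are bounded, uniformly continuous and convex in $q$. For $|p|\le\kappa$ the subgradients of $H(x,\cdot)$ at $p$ have norm at most $\Lambda$. Therefore
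\[H(x,p)=\max_{|q|\le\Lambda}\{-p\cdot q-L(x,q)\}\qquad\hbox{for $|p|\le\kappa$.}\]
So the bounded, $\kappa$--Lipschitz function $u_\la$ solves the Bellman equation of the control problem with velocities $|q|\le\Lambda$ and running cost $L$. The value function is the only bounded, uniformly continuous solution of that equation \cite[Section III.2]{BC}. Hence
\begin{equation}\label{value}
u_\la(x)=\inf\Big\{\int_0^\infty e^{-\la s}L(\ga,\dot\ga)\,ds\ \Big|\ \ga\ \hbox{curve, }\ga(0)=x\Big\}.
\end{equation}

If $\psi$ is $\kappa$--Lipschitz and $H[\psi]\le\Phi$ with $\Phi$ continuous, then mollification gives, along every curve,
\begin{equation}\label{chain}
-\frac d{ds}\psi(\ga)\le L(\ga,\dot\ga)+\Phi(\ga)\qquad\hbox{for a.e.\ $s$.}
\end{equation}
The same holds for $H_0$ and $L_0$. This yields $D_\la(u_\la,\ga)\ge0$, $\ell\ge0$ and \eqref{Zsub}.

By convexity of $L_0$ in $q$, the action $\ell(\cdot\,;a,b)$ is lower semicontinuous under uniform convergence of curves. Since $\phi$ is a stationary solution of $\partial_tU+H_0[U]=0$, it coincides with the finite horizon value function with final cost $\phi$ \cite[Section III.3]{BC}. This means that $\inf\{\ell(\ga;0,1)\mid\ga(0)=x\}=0$ for every $x$. The infimum is attained, by Ascoli's theorem. Concatenating minimizers gives a null curve on $[0,+\infty)$ starting from $x$.

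\section{Regular points of a flow}\label{app:ergodic}

Consider a continuous flow on a compact metric space. A point is \emph{regular} if the time averages of the Dirac masses along its forward orbit converge weakly to an ergodic measure whose support contains the point. By the Krylov--Bogolyubov theory, every nonempty compact invariant set carries an invariant probability measure, and the regular points have full measure for every invariant probability measure. See \cite[Chapter VI]{NS}, and \cite{Ox} for discrete time.

Let a regular point generate the measure $\nu$. By weak convergence, the times at which its orbit lies in a closed set $F$ have upper density at most $\nu(F)$. The orbit also visits, at arbitrarily large times, every open set meeting the support of $\nu$. Since the support is invariant, this applies to every neighborhood of every point of the orbit.

\end{document}
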